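\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amstext,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\title{A Determinant Proof of the Density Bound for \\ Graphs with Good Edge-Labellings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
A labelling of the edges of a graph by real numbers is \emph{good} if no two distinct nondecreasing paths have the same first vertex and the same last vertex.
Mehrabian, Mitsche, and Pra\l{}at showed that an $n$-vertex graph with such a labelling has at most $n\log_2(n)/2$ edges, which is best possible up to an additive $O(n)$.
We give a short, self-contained proof of their theorem.
A good labelling of $m$ edges yields an $n\times n$ matrix with entries $0,\pm1$ and determinant exactly $2^m$, so $2^m\le n^{n/2}$.
The lower bound comes from an exact formula and the concavity of the logarithm.
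\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple.
Given a labelling $\phi:E(G)\to\mathbb{R}$ of a graph $G$, a path is \emph{nondecreasing} if its labels, read from its first vertex to its last, never go down.
The labelling is \emph{good} if a nondecreasing path is determined by its first and last vertices, and a graph that has such a labelling is also called \emph{good}.
The definition comes from the work of Bermond, Cosnard, and P\'erennes~\cite{origin} on optical networks.

Write $f(n)$ for the largest number of edges in a good $n$-vertex graph.
Ara\'ujo, Cohen, Giroire, and Havet~\cite{gn} showed that hypercubes are good and that $f(n)=O(n^{3/2})$, and Mehrabian~\cite{abbas} obtained the bound $n^{1+o(1)}$ for nearly regular good graphs.
The asymptotics of $f$ were found by Mehrabian, Mitsche, and Pra\l{}at~\cite{mmp}.
In their theorem, which we reprove in full, $b(n)$ denotes the sum of all binary digits of the numbers $0,1,\dots,n-1$.
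The first inequality is due to McIlroy~\cite{binary}.

\begin{theorem}[\cite{mmp}]\label{thm:main}
Every integer $n\ge1$ satisfies
$$
\frac{n}{2} \log_2 \left( \frac{3n}{4} \right) \leq b(n) \leq f(n) \leq \frac{n}{2} \log_2(n) \:.
$$
\end{theorem}

The upper bound is proved in~\cite{mmp} by inserting the edges one at a time and counting the nondecreasing walks that end at each vertex.
This gives a game in which a move replaces two counters $x,y$ by $x+y,x+y$, and most of that paper goes into showing that greedy play is optimal.
The simplest treatment of the game known to us is the solution of a later olympiad problem~\cite{imo}: since $(x+y)^2\ge4xy$, each move at least quadruples the product of the counters.
That problem is posed for powers of two, but its solution gives the upper bound for every $n$.

Both arguments follow the counters through the process and estimate their growth.
Our proof has no counters and looks at no intermediate stage.
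We count the walks with signs, so that each edge contributes a factor of exactly $2$ to a determinant, regardless of the other edges.
The olympiad argument is also short, and it avoids linear algebra; what we gain over it is that its chain of estimates, one for each edge, is replaced by an identity.
For the lower bound, \cite{mmp} quotes an extremal recurrence and an inequality from~\cite{binary}.
We do without the former and prove the latter in a few lines.
No part of the proof uses induction or a division into cases.

The idea of a determinant that doubles is taken from Morgenstern~\cite{morgenstern}, who used it to show that computing the Fourier transform with coefficients of modulus at most $1$ takes at least $n\log_2(n)/2$ steps; see also Ailon~\cite{ailon}, who studies products of matrices acting on two coordinates each.
Morgenstern bounds the number of steps from below, while we bound it from above.
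We have not seen this idea applied to edge-labellings.

\section{The Proofs}

We begin with the last inequality of Theorem~\ref{thm:main}, and then turn to the first two.

\subsection{The upper bound}

Let $G$ be a graph on $\{1,\dots,n\}$ with a good labelling.
List its edges as $e_1,\dots,e_m$ in nondecreasing order of label, breaking ties arbitrarily.
Call a walk \emph{increasing} if the indices of its edges strictly increase; a single vertex counts as an increasing walk.

As observed in~\cite{mmp}, such a walk is a path.
Indeed, it repeats no edge, so if it repeated a vertex, then some segment $v_0v_1\dots v_t$ of it would be a cycle, with $v_t=v_0$ and $t\ge3$.
The path $v_0v_1\dots v_{t-1}$ and the single edge $v_0v_{t-1}$ would then contradict goodness.
Every increasing walk is therefore a nondecreasing path, and so
\begin{equation}\label{eq:unique}
\text{for all $u,v$, at most one increasing walk goes from $u$ to $v$.}
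\end{equation}

The upper bound will follow from the next statement.

\begin{theorem}\label{thm:matrix}
If a good graph has $n$ vertices and $m$ edges, then some $n\times n$ matrix $M$ with entries in $\{-1,0,1\}$ has determinant $2^m$.
\end{theorem}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:main}]
The volume of a parallelepiped is at most the product of the lengths of the vectors spanning it.
In other words, $|\det M|$ is at most the product of the Euclidean lengths of the rows of $M$.\footnote{This is Hadamard's inequality~\cite{hadamard}. It holds with equality when the rows are orthogonal, since $MM^T$ is then diagonal. In general, subtract from each row its projection onto the span of the earlier rows. This makes the rows orthogonal, preserves the determinant, and lengthens no row.}
Each row has length at most $\sqrt n$, so $2^m\le n^{n/2}$, that is, $m\le n\log_2(n)/2$.
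\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
For the edge $e_i=xy$ with $x<y$, let $A_i$ be the $n\times n$ matrix with $A_i(x,y)=1$, $A_i(y,x)=-1$, and zeros elsewhere.
Put
$$
M=(I+A_1)(I+A_2)\cdots(I+A_m)\:.
$$
Each factor is the identity matrix apart from one principal submatrix
$\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$,
so it has determinant $2$.
Hence $\det M=2^m$.

Multiplying out, $M$ is the sum of the products $A_{i_1}\cdots A_{i_t}$ over all $i_1<\dots<i_t$, the empty product being $I$.
The $(u,v)$ entry of such a product has one term $\pm1$ for each walk from $u$ to $v$ whose successive edges are $e_{i_1},\dots,e_{i_t}$, and no other nonzero terms.
Thus $M(u,v)$ has one term $\pm1$ for each increasing walk from $u$ to $v$, and by~\eqref{eq:unique} it lies in $\{-1,0,1\}$.
\end{proof}

\subsection{The lower bound}

To see that $b(n)\le f(n)$, we use the same subgraph of the hypercube as~\cite{mmp}.
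Join two of the numbers $0,1,\dots,n-1$ when they differ in a single binary digit, and label the edge by the position of that digit.
The smaller neighbours of a vertex are obtained by turning one of its $1$'s into a $0$, so there are $b(n)$ edges.
Edges that meet have different labels, so the labels on a nondecreasing path strictly increase.
A nondecreasing path from $u$ to $v$ must therefore change exactly the digits in which $u$ and $v$ differ, once each and in increasing order of position.
This determines the path, and the labelling is good.

It remains to estimate $b(n)$.
Write $n=q_0+\dots+q_s$, where $q_0>\dots>q_s$ are powers of two, and cut $0,1,\dots,n-1$ into consecutive blocks of lengths $q_0,\dots,q_s$.
Block $j$ consists of the numbers $q_0+\dots+q_{j-1}+y$ with $0\le y<q_j$.
Such a number has $j$ more $1$'s than $y$, and on average half of the $\log_2(q_j)$ digits of $y$ are $1$'s.
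This gives the following formula, a closed form of one of the basic recurrences in~\cite{binary}:
$$
b(n)=\sum_{j=0}^s q_j\left(j+\frac{\log_2(q_j)}{2}\right)=\frac12\sum_{j=0}^s q_j\log_2\left(4^jq_j\right)\:.
$$
The weights $q_j/n$ add up to $1$, so the concavity of the logarithm yields
$$
-\frac{2b(n)}{n}=\sum_{j=0}^s\frac{q_j}{n}\log_2\left(\frac{1}{4^jq_j}\right)
\le\log_2\left(\frac1n\sum_{j=0}^s\frac1{4^j}\right)
<\log_2\left(\frac{4}{3n}\right)\:.
$$
Multiplying by $-n/2$ gives the first inequality, and Theorem~\ref{thm:main} is proved.\qed

\section{Concluding Remarks}

Theorem~\ref{thm:matrix} says more than the upper bound does.
Let $D(n)$ be the largest determinant of an $n\times n$ matrix with entries $\pm1$.
A determinant is an affine function of each entry, so the zeros of $M$ can be replaced by $\pm1$, one at a time, without decreasing it.
Hence
$$
f(n)\le\log_2 D(n)\:.
$$
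For example, the known value $D(9)=14336<2^{14}$ (see~\cite{oeis}) gives $f(9)=b(9)=13$, whereas Theorem~\ref{thm:main} allows $14$.

It was asked in~\cite{mmp} whether $f$ and $b$ always agree.
Klein~\cite{klein}, who applied Theorem~\ref{thm:main} to hypercubes in the Bruhat order, recently showed that they do not: $f(10)=16$, while $b(10)=15$.
It is natural to ask whether the special form of $M$ can be used to determine the linear term of $f(n)$.

\end{document}
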